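\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}

\begin{document}

\title[Non-crossing flat folds in kirigami]{Rectifying geodesics in kirigami by non-crossing flat folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sheet of paper with cuts, held at two points and pulled, can open at most until the shortest paths between these points become taut. Han, Lewicka and Mahadevan proved that, for two boundary points of a convex sheet, this limit is attained by a piecewise affine isometry into the plane. They also stated that the result fails for interior points. Their theorem does not say whether the folded sheet passes through itself.

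We prove that the limit is attained for every pair of points, by a flat folding that does not cross itself: it is a $W^{1,\infty}$ limit of piecewise affine embeddings in $\R^3$. For $n$ cuts the folding has $O(n)$ affine pieces, whatever the geometry of the cuts, and this order is optimal. Without the non-crossing requirement, the result extends to all compact polyhedral surfaces and to any finite number of points.
\end{abstract}

\maketitle

\section{Introduction}

Paper bends easily and hardly stretches. Two points of a sheet can therefore never be moved further apart than the length of the shortest path joining them within the material. In an intact convex sheet this is their initial distance, and pulling achieves nothing. Cuts force the shortest paths to make detours. They create slack, which a kirigami sheet takes up by buckling and, in the limit of zero thickness, by folding; see \cite{CN} for experiments and simulations.

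Han, Lewicka and Mahadevan \cite[Theorem 2.2]{HLM} proved that all of this slack can be used when the two points lie on the outer boundary of the sheet. There is then a piecewise affine isometry into the plane that takes every shortest path between them onto one segment. Their theorem raises three questions:
\begin{itemize}
\item[(i)] can the sheet also be held at interior points?
\item[(ii)] can the folded sheet be kept from passing through itself?
\item[(iii)] how many folds are needed?
\end{itemize}
A negative answer to (i) is stated in \cite[section 8]{HLM} and repeated in \cite{CN}. We show that the answer to both (i) and (ii) is positive, and that the number of folds can be kept linear in the number of cuts. The error in the earlier example is explained in section \ref{sec_sharp}.

\smallskip

Several related results come from origami. Zalgaller's theorem folds any polyhedral surface into the plane \cite{PY}, and Brehm's theorem \cite{Br} does so for a convex polygon with finitely many prescribed values. Lang's universal molecule \cite{La}, its extension by Bowers and Streinu \cite{BS}, and the theorem of Demaine and Ku \cite{DK} fold a polygonal disc whose boundary has a prescribed image. The last paper explicitly leaves the ordering of the layers open. Bern and Hayes \cite{BH} construct non-crossing flat foldings of orientable polyhedral surfaces. They do not prescribe distances, and their number of folds depends on the geometry. Here the sheet has many holes, and a distance is prescribed at its extreme value.

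\section{The set-up and the main results}

We use the hypotheses of \cite{HLM}, without the restriction on $p$ and $q$:
\begin{equation}\tag{S}\label{S}
\left[~\mbox{\begin{minipage}{0.88\textwidth}
The set $\Omega\subset\R^2$ is open, bounded and convex. The set $L\subset\Omega$ is a union of $n\geq 1$ closed segments, called {\em cuts}, any two of which are disjoint or share only an endpoint. The points $p\neq q$ lie in one connected component of $\bar\Omega\setminus L$.
\end{minipage}}\right.
\end{equation}
It is convenient to keep the two sides of each cut apart:
\begin{equation}\tag{G}\label{G}
\left[~\mbox{\begin{minipage}{0.88\textwidth}
Let $M$ be the completion of $\R^2\setminus L$ in its path metric $d$. Each cut gives two boundary segments of $M$, its {\em lips}. An endpoint of exactly $k$ cuts gives $k$ points of $M$, called {\em corners}; when $k=1$ the corner is a {\em tip}. We put $D=d(p,q)$. A {\em geodesic} is a path of length $D$ from $p$ to $q$ in $M$.
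\end{minipage}}\right.
\end{equation}
For $x,y\in M$ we write $|x-y|$ for the distance between their positions in the plane. Shortest paths in $M$ are polygonal and turn only at corners. Hence geodesics stay in $\bar\Omega$, and $D$ is the distance considered in \cite{HLM}.

A {\em flat folding with $N$ pieces} of a surface is a continuous map into $\R^2$ for which the surface is tiled by $N$ flat triangles, each of them mapped by a Euclidean isometry. Our first result concerns general surfaces and ignores self-crossings.

\begin{theorem}\label{thm1}
Let $S$ be a compact connected surface, with or without boundary, glued from $T$ Euclidean triangles, and let $V$ be its set of vertices. Let $f:V\to\R$ be $1$-Lipschitz for the path metric of $S$. Then $S$ has a flat folding $u$ with at most $24T$ pieces such that $u(v)=(f(v),0)$ for all $v\in V$.
\end{theorem}

The Lipschitz condition is clearly necessary. If $f$ is the distance from a vertex $p$, then one folding straightens all shortest paths from $p$ to all other vertices. Our main result is the following.

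\begin{theorem}\label{thm2}
Assume (\ref{S}). There is a continuous map $u:\bar\Omega\setminus L\to\R^2$ such that:
\begin{itemize}
\item[(i)] $\bar\Omega$ is covered by at most $Cn$ triangles with disjoint interiors, on each of which $u$ agrees with a Euclidean isometry; here $C$ is an absolute constant,
\item[(ii)] $|u(p)-u(q)|=D$, and every geodesic is mapped isometrically onto $\overline{u(p)u(q)}$,
\item[(iii)] for every $\epsilon>0$ there is an injective, continuous, piecewise affine map $u_\epsilon:\bar\Omega\setminus L\to\R^3$ with
$$\|u_\epsilon-(u,0)\|_{L^\infty}+\|\nabla u_\epsilon-\nabla(u,0)\|_{L^\infty}\leq\epsilon.$$
\end{itemize}
\end{theorem}

In (ii), $u$ is extended to lips and corners by continuity. Since $u$ preserves lengths of paths, the second assertion there follows from the first. Property (iii) says that the layers of the folded sheet can be separated, with arbitrarily small strain and tilt. In section \ref{sec_sharp} we show that $n+1$ pieces may be necessary, and that an exactly injective isometry satisfying (ii) need not exist. The theorem also applies to interior points of a non-convex polygon with holes, by counting its edges among the cuts of a larger sheet.

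\smallskip

Theorem \ref{thm1} is proved in section \ref{sec1}. The proof of Theorem \ref{thm2} occupies sections \ref{sec_seal}--\ref{sec_sep} and consists of:
\begin{itemize}
\item[(i)] shortening the cuts as far as possible without changing $D$;
\item[(ii)] choosing the first coordinate of $u$ at the corners by a linear program, which divides the sheet into ordered cells;
\item[(iii)] folding the bounded cells;
\item[(iv)] folding the exterior cell;
\item[(v)] ordering the layers along the level curves of the first coordinate;
\item[(vi)] separating the layers in that order.
\end{itemize}
The first step is taken from \cite{HLM}. Constants implicit in $O(\cdot)$ are absolute.

\section{Proof of Theorem \ref{thm1}}\label{sec1}

We write $u=(f,g)$. A path is {\em ascending} if $f$ is nondecreasing along it, and {\em descending} if $f$ is nonincreasing.

Let $vwb'$ be a triangle, and let $b$ lie in its interior or in the interior of its side $\overline{vw}$. We call the quadrilateral $vbwb'$ a {\em dart}. The next lemma is a version of the classical folding of a circumscribed polygon along its angle bisectors; compare \cite{La, BH}.

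\begin{lemma}\label{lem_dart}
Let $f$ be a function on the boundary of a dart $Q$ that grows at unit speed from $v$ and from $w$ along all four edges. Then $(f,0)$ extends to a flat folding $(f,g)$ of $Q$ with four pieces and with $0\leq g\leq\diam Q$. Every point of $Q$ has an ascending path to $b'$ and a descending path to $v$ or $w$. Moreover $f<f(b')$ on $Q\setminus\{b'\}$.
\end{lemma}

\begin{proof}
For an edge $e$, let $f_e$ be the affine function with unit gradient that equals $f$ on $e$, and let $g_e$ be the distance to the line of $e$. If $e,e'$ are adjacent, then $\{f_e=f_{e'}\}$ is the line bisecting their angle, and $g_e=g_{e'}$ on this line.

The bisectors at $v$ and $w$ meet at a point $o$ which lies strictly on the inner side of all four edges. Since the triangle $vwb$ has smaller perimeter than $vwb'$, we have $f(b)<f(b')$. Reflecting $b$ in the two bisectors gives points $b_1\in\overline{vb'}$ and $b_2\in\overline{wb'}$, both at distance $f(b')-f(b)$ from $b'$. As $|o-b_1|=|o-b|=|o-b_2|$, the point $o$ lies on the bisector at $b'$. Thus all four $f_e$ agree at $o$, and $o$ lies on the bisector at $b$ as well.

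Put $u=(f_e,g_e)$ on the triangle spanned by $e$ and $o$. This is a flat folding. The angle of $Q$ is at least $\pi$ at $b$ and less than $\pi$ at $b'$, so
$$\max\{f(v),f(w)\}<f(b)\leq f(o)<f(b').$$
Hence on each triangle the minimum of $f$ is at $v$ or $w$, and the maximum is at $o$ or $b'$. The remaining assertions follow.
\end{proof}

Darts arise as follows. If $|f(v)-f(w)|<|v-w|$, then
\begin{equation}\label{hyp}
H=\big\{x\in\R^2;~ f(v)+|x-v|=f(w)+|x-w|\big\}
\end{equation}
is a line or a branch of a hyperbola. It is divided into two halves by its intersection with $\overline{vw}$. The tangent to $H$ at $x$ bisects the angle $vxw$, so the angles of the triangle $vwx$ at $v$ and $w$ both increase as $x$ moves away from $\overline{vw}$. When $x$ runs outwards from $b$ to $b'$ in one half of $H$, the segments $\overline{vx}$ and $\overline{wx}$ therefore sweep a dart to which Lemma \ref{lem_dart} applies.

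We now use a weighted Voronoi diagram. The unweighted one is used in the proof of Zalgaller's theorem in \cite{PY}, and the weighted one is familiar from shortest path problems \cite{MMP}.

\begin{proof}[Proof of Theorem \ref{thm1}]
{\em Step 1.} Assume first that $S$ is closed and that $|f(v)-f(w)|<d(v,w)$ for distinct vertices, where $d$ now denotes the metric of $S$. Put $F(x)=\min_{v\in V}(f(v)+d(v,x))$. A {\em ray} to $x$ is a path from some $v\in V$ to $x$ of length $F(x)-f(v)$. By the strict inequality, the only ray to a vertex is the constant one. Thus rays are straight and meet $V$ only at their origin. An interior point of a ray is reached by no other ray, since otherwise we could cut a corner.

The rays to a point $x\notin V$ form a compact set, and each is isolated, as one sees by unfolding the surface along it. So there are finitely many, say $k$, and they arrive from distinct directions. Rays to nearby points are close to these. In flat coordinates near $x$ we get
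$$F(y)=\min_{i=1\ldots k}\big(f(v_i)+|y-v_i|\big),$$
where $v_i$ are the unfolded origins. Let $Z$ be the set of points reached by at least two rays. It avoids a neighbourhood of $V$. By the displayed formula, $Z$ is a finite graph in which a point with $k$ rays has degree $k$, and each edge unfolds to an arc of a curve (\ref{hyp}). The formula also shows that a ray can be prolonged until it reaches $Z$. Hence $S\setminus Z$ consists of $|V|$ open discs, each star-shaped about its vertex, and $Z$ is connected. It has a point of degree at least three, because $F$ has no local maximum where $k\leq2$.

\smallskip

{\em Step 2.} Let $Z$ have $\beta$ points of degree at least three, joined by $m$ edges. Euler's formula gives $\beta-m+|V|=\chi(S)=|V|-T/2$. Since $3\beta\leq 2m$, we get $m\leq 3T/2$. Divide each edge into at most two arcs, each lying in one half of its curve (\ref{hyp}). The rays to such an arc sweep a dart, and these at most $3T$ darts tile $S$. Their edges are rays, so Lemma \ref{lem_dart} applies with boundary values $(F,0)$. This gives a flat folding with at most $12T$ pieces.

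\smallskip

{\em Step 3.} If $S$ has boundary, apply the above to its double. The tiling is invariant under the reflection of the double, so a triangle whose interior meets $\partial S$ is cut by it along an axis of symmetry. The restriction to $S$ therefore has at most $24T$ pieces.

For a general $1$-Lipschitz $f$, apply the result to $(1-1/j)f$. The foldings are $1$-Lipschitz, and the triangles are bounded in number and size. Along a subsequence the foldings, the triangles and their maps into $S$ all converge. The nondegenerate limit triangles tile $S$, and the limit map is an isometry on each of them.
\end{proof}

\section{Proof of Theorem \ref{thm2}. Step 1: sealing the cuts}\label{sec_seal}

If $D=|p-q|$, the identity map proves the theorem. We assume from now on that $D>|p-q|$.

Replace each cut by a closed subsegment, possibly a point, so that the distance from $p$ to $q$ remains $D$. These choices form a compact set, because a path shorter than $D$ which avoids one configuration also avoids all nearby ones. Choose a configuration of least total length and discard the cuts that have become points, which does not affect distances. Maps $u$ and $u_\epsilon$ for the new configuration restrict to the required maps for the old one. We therefore keep the notation $L$, $M$, $d$ for the new configuration. We write $d_p=d(p,\cdot)$ and $d_q=d(q,\cdot)$.

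\begin{lemma}\label{lem_seal}
At each end of each cut, the corners at which its two lips end can be labelled $a^-,a^+$ so that
\begin{equation}\label{ess}
d_p(a^-)+d_q(a^+)\leq D.
\end{equation}
In particular, every tip lies on a geodesic, and $L$ is a forest.
\end{lemma}

\begin{proof}
Shorten the cut by $\delta$ at the given end $a$. By minimality, some polygonal path from $p$ to $q$ of length less than $D$ avoids the resulting set. We may assume that it avoids $a$ and is transversal to the cut. Its first and last points on the cut give points $x,y$ on the lips, within $\delta$ of the end $a$, with
$$d_p(x)+|x-y|+d_q(y)<D.$$
They lie on different lips, for otherwise $d(x,y)=|x-y|$. Letting $\delta\to0$ along a subsequence gives (\ref{ess}). At a tip $a^-=a^+$. Finally, (\ref{ess}) shows that both lips of each cut are accessible from $p$, so no cut lies on a cycle.
\end{proof}

\section{Proof of Theorem \ref{thm2}. Step 2: ordering the corners and the cells}\label{sec_order}

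Let $V\subset M$ consist of $p$, $q$ and all corners, so that $|V|\leq 2n+2$. Its elements are called vertices.

We close up the openings of $M$ by auxiliary discs. Whenever the corners $a^-,a^+$ in Lemma \ref{lem_seal} are distinct, join them by a new arc, called a {\em link}, directed from $a^-$ to $a^+$. If both labellings satisfy (\ref{ess}), direct the link according to a fixed numbering of $V$. For each cut, attach a disc, called its {\em gap}, along its two lips and its at most two links. At each point where $k\geq2$ cuts meet, attach a disc, called a {\em hub}, along the $k$ links there. This amounts to thickening each tree of $L$. After adding the point at infinity we obtain a sphere $\Sigma\supset M$.

Consider the functions $f:V\to\R$ that are $1$-Lipschitz for $d$ and satisfy $f(p)=0$, $f(q)=D$. They form a compact set containing $d_p$. Each of them obeys $D-d_q\leq f\leq d_p$. By (\ref{ess}), on every link we have
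\begin{equation}\label{link}
f(a^-)\leq d_p(a^-)\leq D-d_q(a^+)\leq f(a^+).
\end{equation}
We fix such a function $f$ which minimizes
\begin{equation}\label{LP}
\sum_{\mathrm{links}}\big(f(a^+)-f(a^-)\big).
\end{equation}
A {\em taut edge} is a straight segment in $M$ from $v\in V$ to $w\in V$, containing no other vertex, with $f(w)-f(v)=|w-v|>0$. Let $\Gamma$ be the directed graph on $V$ formed by all taut edges and all links, and extend $f$ affinely to its edges. On $\Gamma\cap M$ the function $f$ is still $1$-Lipschitz for $d$, as it agrees there with any $1$-Lipschitz extension of $f|_V$. The two ends of a link have the same position in the plane. Hence:
\begin{equation}\label{key}
f(w)-f(v)\geq|w-v|\quad\mbox{whenever $\Gamma$ has a directed path from $v$ to $w$.}
\end{equation}

\begin{lemma}\label{lem_graph}
The graph $\Gamma$ is embedded in $\Sigma$ and has no directed cycle. Its only source is $p$ and its only sink is $q$.
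\end{lemma}

\begin{proof}
If taut edges $\overline{vw}$ and $\overline{v'w'}$ crossed, cutting corners would give
$$d(v,w')+d(v',w)<|w-v|+|w'-v'|=f(w')-f(v)+f(w)-f(v'),$$
contrary to the Lipschitz bound. So $\Gamma$ is embedded.

A directed cycle would consist of links, with $f$ equal to a constant $t$ on it. By (\ref{link}), all its vertices would satisfy $d_p=t$ and $d_q=D-t$. Its links would then all be directed according to the numbering of $V$, which is impossible.

Suppose that $v\neq q$ has no outgoing edge. Then $f(w)-f(v)<d(v,w)$ for all vertices $w\neq v$, since otherwise a shortest path from $v$ to $w$ would start with a taut edge. Taking $w=q$ gives $d_p(v)+d_q(v)>D$. Thus $v$ is neither $p$ nor a tip. It is therefore an end of some links, all of them incoming. Lowering $f(v)$ slightly preserves the constraints and decreases (\ref{LP}), a contradiction. Symmetrically, every $v\neq p$ has an incoming edge.
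\end{proof}

In particular, every vertex lies on a directed path from $p$ to $q$. The following property of such graphs is well known, see \cite{TT}. We include the proof because $p$ and $q$ need not lie on a common face.

\begin{lemma}\label{lem_bipolar}
Let a directed graph embedded in the sphere have no directed cycle, one source and one sink. Then the boundary walk of each face consists of two directed paths with common initial and final vertices. Around each vertex the incoming edges are consecutive.
\end{lemma}

\begin{proof}
The graph is connected. Let it have $k_0$ vertices, $k_1$ edges and $k_2$ faces. Of the $2k_1$ angles between consecutive edges, call mixed those formed by one incoming and one outgoing edge. Each vertex other than the source and the sink has at least two mixed angles. Each face has at least two unmixed angles, since its boundary walk is not directed. As $2(k_0-2)+2k_2=2k_1$, all these bounds are equalities.
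\end{proof}

Let $K$ be the convex hull of $L\cup\{p,q\}$. It has nonempty interior because $D>|p-q|$. Approached from outside, $\partial K$ is a simple closed curve in $M$, which the vertices divide into straight {\em hull edges}. A {\em rung} is a lip or a hull edge that is not taut.

The interior of a rung meets neither $\Gamma$ nor another rung, so it lies in a face of $\Gamma$. By (\ref{key}), no directed path joins the two ends of a rung. Each rung therefore connects the two boundary paths of its face, away from their endpoints. Being disjoint inside the face, the rungs divide it like a ladder into a sequence of {\em cells}. We arrive at the following description:
\begin{equation}\tag{S1}\label{S1}
\left[~\mbox{\begin{minipage}{0.87\textwidth}
Each cell is a disc bounded by a {\em bottom}, a {\em top} and two {\em sides}. The bottom is a vertex or a rung, and so is the top. The sides are directed paths of $\Gamma$, possibly trivial, leading from the bottom to the top. A top rung is the bottom of the next cell in the same face. Every cell is a gap, a hub, the {\em exterior cell} $E$ lying outside $K$, or a {\em sheet cell}, that is, a simply connected polygonal region in $K\setminus L$.
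\end{minipage}}\right.
\end{equation}
A link separates a gap from a hub, so the sides of $E$ and of the sheet cells consist of taut edges. No rung ends at $p$ or $q$. Hence $p$ is the bottom, and $q$ the top, of every cell incident to it. There are at most $2n$ lips and $2n$ links, and the other taut edges and rungs form a simple planar graph on $V$. The cells thus have $O(n)$ edges in total.

\section{Proof of Theorem \ref{thm2}. Step 3: folding the sheet cells}\label{sec_cells}

On a lip or a hull edge $e=\overline{aa'}$ we define the upper and lower {\em tents}:
\begin{align*}
f_e^+(x)&=\min\big\{f(a)+|x-a|,~f(a')+|x-a'|\big\},\\
f_e^-(x)&=\max\big\{f(a)-|x-a|,~f(a')-|x-a'|\big\}.
\end{align*}
Every $1$-Lipschitz function on $e$ with the given end values lies between them. Both equal $f$ if $e$ is taut. In all cases
\begin{equation}\label{tent}
\max f_e^+=\tfrac12\big(f(a)+f(a')+|a-a'|\big).
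\end{equation}

We complete each sheet cell in its own path metric, obtaining a closed flat polygonal disc. Such a disc is a CAT(0) space, so any two of its points are joined by exactly one locally shortest path \cite[Chapters II.1 and II.4]{BrH}.

\begin{lemma}\label{lem_cell}
A sheet cell $P$ with $k$ edges has a flat folding $u=(f,g)$ with $O(k)$ pieces and with $0\leq g\leq\diam K$, such that:
\begin{itemize}
\item[(i)] $u=(f,0)$ on the sides, with the given values of $f$; if the bottom is a rung $e$, then $u=(f_e^+,0)$ on $e$,
\item[(ii)] every point of $P$ has a descending path to a side and an ascending path to the top,
\item[(iii)] if the bottom is a vertex, it is the only minimum point of $f$ in $P$; if the top is a vertex, it is the only maximum point.
\end{itemize}
\end{lemma}

\begin{proof}
{\em Step 1.} Call a {\em funnel} a polygonal disc in $P$ bounded by a segment of the top rung and by two of its own shortest paths issuing from a common apex, along which $f$ grows at unit speed.

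Suppose that one of these paths has a vertex with interior angle greater than $\pi$. Prolong the edge arriving at this vertex until it hits the boundary of the funnel, and let $f$ continue to grow at unit speed. The prolonged path is locally shortest. By uniqueness, it cannot end on either of the two paths, so it ends on the top rung. It divides the funnel into two funnels, with one such vertex fewer in total. Repeating this, we cut the funnel into triangles.

Fold each triangle along the bisector at its apex. That is, on the half adjacent to an edge $e$ issuing from the apex, put $u=(f_e,g_e)$ as in Lemma \ref{lem_dart}. Then $f$ increases strictly along every segment from the apex to the top rung.

If the bottom of $P$ is a vertex, its sides are distinct shortest paths from that vertex. The top is then a rung, so $P$ is a funnel and the lemma follows.

\smallskip

{\em Step 2.} Let the bottom be a rung $e$. We remove darts from $P$ one at a time. At each stage, the remaining disc $P'$ is bounded by:
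\begin{itemize}
\item the top of $P$;
\item final portions of the two sides, starting at vertices $v$ (left) and $w$ (right);
\item two segments $\overline{vb}$ and $\overline{wb}$ along which $f$ grows at unit speed, meeting at $b$ with an interior angle in $[\pi,2\pi)$.
\end{itemize}
Initially $v,w$ are the ends of $e$, and $b$ is the maximum point of $f_e^+$.

The angle condition gives $|f(v)-f(w)|<|v-w|$. Move a point $b'$ from $b$ into $P'$, outwards along the curve (\ref{hyp}). Stop the first time that $\overline{vb'}\cup\overline{wb'}$ meets the sides or the top at a point other than $v,w$. This happens since $P'$ is bounded. The dart $vbwb'$ lies in $P'$, and we fold it by Lemma \ref{lem_dart}.

The following facts, and their analogues for $\overline{wb'}$, describe the possible contacts.
\begin{itemize}
\item[(a)] If $y\in\overline{vb'}$ lies on the left side, then $\overline{vy}$ is part of that side. This follows from the uniqueness of shortest paths.
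\item[(b)] If $y\in\overline{vb'}$ lies on the right side, then $y=b'$. Indeed, the value of $f$ at $y$ on that side satisfies
$$f(w)+|y-w|\leq f(y)\leq f(v)+|y-v|.$$
Adding $|b'-y|$ and using $b'\in H$, we get $|y-w|+|b'-y|\leq|b'-w|$. So $y$ lies on $\overline{wb'}$ as well.
\item[(c)] If $\overline{vb'}$ meets the interior of the top rung, then $b'$ lies on that rung. Otherwise the segment would run along the rung and contain both its ends before reaching $b'$, contrary to (b).
\end{itemize}
In particular, the values of $f$ on the dart agree with those already given on the sides.

\smallskip

{\em Step 3.} There are three cases.

Suppose that $b'$ is interior to $P'$. By (a)--(c), the contacts are initial portions $\overline{vv'}$ and $\overline{ww'}$ of the two sides. They end at vertices, and at least one of them is nontrivial. The rest of $P'$ is as in Step 2, with $v',w',b'$ in place of $v,w,b$ and with fewer edges on its sides. We continue the process.

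Suppose that $b'$ is interior to the top rung. Then the rest of $P'$ consists of at most two funnels, whose apexes are the points where $\overline{vb'}$ and $\overline{wb'}$ leave the sides. We fold them by Step 1 and stop.

Finally, suppose that $b'$ lies on a side, say the left one. By (a), the value of $f$ on that side is $f(b')=f(w)+|b'-w|$. If $b'$ were interior to a taut edge, the path along $\overline{wb'}$ and then along this edge could be shortened at $b'$, violating the Lipschitz bound. So $b'\in V$, and $\overline{wb'}$ is a union of taut edges. It thus belongs to $\Gamma$, hence to the sides of $P$, and by (b) to the right side. Therefore $b'$ is the top vertex and the dart fills $P'$.

We have used $O(k)$ darts and triangles, glued along segments on which $u=(f,0)$. Descending paths lead to the points $v,w$ and to the apexes, all of which lie on the sides. Ascending paths lead through the successive points $b'$, or within the triangles, to the top. If the top is a vertex, only darts occur, and (iii) follows from Lemma \ref{lem_dart}.
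\end{proof}

\section{Proof of Theorem \ref{thm2}. Step 4: folding the exterior cell}\label{sec_ext}

Call a cell {\em low} if it lies in the same face of $\Gamma$ as $E$ and precedes $E$ in the ladder. Call all remaining cells other than $E$ {\em high}.

We fold the high sheet cells by Lemma \ref{lem_cell}. On the low sheet cells we use its mirror image, obtained by applying the construction to $-f$ with all edges reversed. There a top rung carries the lower tent, and every point has an ascending path to a side and a descending path to the bottom. Assertion (iii) of the lemma is unchanged.

On $\partial E=\partial K$ we put $u=(f,0)$, using the upper tent on the top of $E$ and the lower tent on its bottom, when these are rungs. The definitions agree wherever they overlap. Indeed, sheet cells meet each other only along $\Gamma$, and the tents on $\partial E$ are those used in the adjacent sheet cells.

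The curve $\partial K$ now consists of two arcs from a point $z^-$ to a point $z^+$, along both of which $f$ grows at unit speed. Hence
\begin{equation}\label{ell}
\ell:=f(z^+)-f(z^-)=\tfrac12\, length(\partial K)\geq\diam K.
\end{equation}

\begin{lemma}\label{lem_ext}
The map $u$ extends from $\partial K$ to a map $(f,g)$ of $\R^2\setminus\operatorname{int}K$, with $g>0$ outside $K$, such that:
\begin{itemize}
\item[(i)] the level sets of $g$ are the boundaries of nested convex polygons exhausting the plane, and on each annulus $\{g\leq R\}$ the map is a flat folding with $O(n)$ pieces,
\item[(ii)] $f(z^+)-\max\{\ell,g\}\leq f\leq f(z^+)$,
\item[(iii)] $f=f(z^+)$ on a half-line $\Lambda$ from $z^+$, which meets each level set of $g$ once.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal N$ consist of the outer unit normals to the edges of $K$ and of $\pm e_1,\pm e_2$. For $x\notin\operatorname{int}K$, let $c$ be the nearest point of $K$, and let $\nu\in\mathcal N$ maximize $\langle x-c,\nu\rangle$. Put:
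$$g(x)=\langle x-c,\nu\rangle,\qquad\rho(x)=|\langle x-c,\nu^\perp\rangle|,\qquad f(x)=f(z^+)-\big|f(z^+)-f(c)-\rho(x)\big|.$$
These functions are well defined and continuous, since $g^2+\rho^2=|x-c|^2$.

On the half-strip over an edge of $K$ we have $\rho=0$ and $f(x)=f(c)$. The map is isometric there, with possible folds along the normals at $z^\pm$. Divide the normal sector at a vertex of $K$ by the directions in $\mathcal N$ and by the bisectors between consecutive ones. On each part $c$ is constant and $(\rho,g)$ are orthonormal coordinates, and the absolute value in $f$ adds at most one fold. Further,
$$g(x)=\max_{\nu\in\mathcal N}\Big(\langle x,\nu\rangle-\max_{y\in K}\langle y,\nu\rangle\Big).$$
This proves (i). Consecutive directions in $\mathcal N$ are at most $\pi/2$ apart, so $0\leq\rho\leq g$. Together with $0\leq f(z^+)-f(c)\leq\ell$ this gives (ii). For (iii), take $\Lambda=z^++[0,\infty)\nu$, where $\nu\in\mathcal N$ is an outer normal to $K$ at $z^+$.
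\end{proof}

Fix $R>\ell$ so large that $K$ and the annulus $A=\{g\leq R\}$ cover $\bar\Omega$. We have $u(p)=0$ and $u(q)=(D,0)$, and $u$ has $O(n)$ pieces. This proves assertions (i) and (ii) of Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm2}. Step 5: ordering the layers}\label{sec_layers}

In this section we set the annulus $A$ aside. We regard each gap, each hub and also $E$ as an abstract cone over its boundary. Then $\Sigma$ is a polyhedral sphere. Extend $f$ affinely along the generators of the cones, with the following value at the centre:
\begin{itemize}
\item the maximum of the boundary values, for hubs and high gaps;
\item the minimum of the boundary values, for low gaps;
\item the mean of $f(z^-)$ and $f(z^+)$, for $E$.
\end{itemize}
Extend $g$ in the same way, with value $0$ on the links and at the centres. By (\ref{ell}), we have $0\leq g\leq\ell$ on $\Sigma$.

\begin{lemma}\label{lem_mono}
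Every point of $\Sigma$ has an ascending path to $q$ and a descending path to $p$. Moreover $0<f<D$ on $\Sigma\setminus\{p,q\}$.
\end{lemma}

\begin{proof}
Points of $\Gamma$ have both paths by Lemma \ref{lem_graph}, so it is enough to reach $\Gamma$. We treat the high cells; the low ones are symmetric.

In a high sheet cell we descend to $\Gamma$ by Lemma \ref{lem_cell}. In a hub or a high gap we descend along a generator to the boundary. The point reached lies in $\Gamma$, or in a high sheet cell, or on the top rung of $E$. In the last case we descend along the upper tent to a vertex.

For ascending paths, it suffices to reach $\Gamma$ or the top of the cell, since we can then continue in the next cell of the ladder, which is again high. For sheet cells this is Lemma \ref{lem_cell}. In a hub or a high gap we can ascend through the centre to any maximum point of $f$ on the boundary. We only need to check that, when the bottom of a gap is a rung $e$, some maximum point lies on its sides or top.

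Let $\bar e$ be the other lip of this gap. A link at an end of $e$ is the first edge of a side of the gap, so it is directed from $e$ to $\bar e$. By (\ref{link}) and (\ref{tent}),
$$\max_e f\leq\max f_e^+\leq\max f_{\bar e}^+.$$
The lip $\bar e$ is either taut, or it is the top of the gap and the bottom of a high sheet cell. In both cases $f=f^+_{\bar e}$ on $\bar e$, which proves the claim.

Every point of the cone $E$ has an ascending path to $z^+$ and a descending path to $z^-$. These two points lie in $\Gamma$ or in cells already treated.

Finally, $p$ and $q$ lie on no gap or hub. By Lemma \ref{lem_cell} (iii) and the definition of $f$ on $E$, they are a strict local minimum and a strict local maximum of $f$. The monotone paths now give $0<f<D$ at all other points.
\end{proof}

Fix a geodesic $\sigma$. It is a path of taut edges, so $g=0$ on $\sigma$ and $f$ increases strictly along it. Cutting $\Sigma$ open along $\sigma$ gives a closed disc $\Sigma'$, bounded by two copies of $\sigma$.

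\begin{lemma}\label{lem_chart}
There is a piecewise affine function $\phi:\Sigma\to\R$, strictly increasing along $\sigma$ and along both arcs of $\partial E$ from $z^-$ to $z^+$, with the following property. For every $\epsilon>0$ there is a continuous $s:\Sigma'\to\R$ such that $(f+\epsilon\phi,s)$ is injective on $\Sigma'$.
\end{lemma}

\begin{proof}
{\em Step 1.} Triangulate $\Sigma$ so that $f$ is affine on each triangle and $\sigma$, $\partial E$ are subcomplexes. The graph of the triangulation is $2$-connected. By Lemma \ref{lem_mono}, the sets $\{f\geq t\}$ and $\{f\leq t\}$ are connected, and hence so are the subgraphs spanned by the vertices they contain.

We use the theorem of Lempel, Even and Cederbaum \cite{LEC}: if $\alpha\beta$ is an edge of a $2$-connected graph, then its vertices can be ordered, with $\alpha$ first and $\beta$ last, so that every other vertex has an earlier and a later neighbour.

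Let $t\in(0,D)$ be the value of $f$ at a vertex of the triangulation. Merge all vertices with $f<t$ into one vertex $\alpha$, merge those with $f>t$ into one vertex $\beta$, and add the edge $\alpha\beta$. The resulting graph remains connected when $\alpha$ or $\beta$ is deleted, by the connectedness just noted. It also remains connected when any other vertex is deleted, since the original graph does. The quoted theorem thus orders the vertices at level $t$.

Order all vertices by the value of $f$, breaking ties in this way. Then $p$ is first, $q$ is last, and every other vertex has an earlier and a later neighbour. Let $\phi$ be the position in this order, extended affinely to the triangles.

\smallskip

{\em Step 2.} The function $F=f+\epsilon\phi$ orders the vertices as $\phi$ does. Direct the edges by increasing $F$. By Lemma \ref{lem_bipolar}, the lower neighbours of each vertex are consecutive. Hence for $F(p)<t<F(q)$ the set $\{F=t\}$ is a disjoint union of simple closed curves. Both $\{F<t\}$ and $\{F>t\}$ are connected, so there is only one curve, and $\sigma$ crosses it exactly once. In $\Sigma'$ it becomes an arc joining the two copies of $\sigma$.

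Give the triangles compatible Euclidean metrics. Let $s$ be the length along the level arc, measured from a fixed copy of $\sigma$, and put $s(p)=s(q)=0$. Since $F$ is constant on no edge, the part of the arc in each triangle varies continuously with $t$. So $s$ is continuous, and $(F,s)$ is injective.
\end{proof}

\section{Proof of Theorem \ref{thm2}. Step 6: separating the layers}\label{sec_sep}

It remains to put the annulus $A$ back and to close the cut along $\sigma$. The next lemma lets us work with heights that are only continuous. For nondegenerate maps it appears in \cite{Me, Go}.

\begin{lemma}\label{lem_PL}
Let $X$ be a compact polyhedron and let $U:X\to\R^2$ be piecewise affine. If $(U,s)$ is injective for some continuous $s:X\to\R$, then it is injective for some piecewise affine $s$.
\end{lemma}

\begin{proof}
Choose triangulations making $U$ simplicial, and let $\bar s$ interpolate the values of $s$ at the vertices. Let $\alpha\neq\beta$ be simplices mapped bijectively onto the same simplex $\kappa$. For $y\in\kappa$ denote by $\alpha(y),\beta(y)$ the preimages of $y$ in them. The difference $s(\alpha(y))-s(\beta(y))$ does not vanish in the relative interior of $\kappa$; say it is positive. It is then nonnegative at the vertices of $\kappa$, and positive at one where $\alpha$ and $\beta$ differ. Hence $\bar s(\alpha(y))>\bar s(\beta(y))$ in the relative interior of $\kappa$.

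For such $y$, the fibre $U^{-1}(y)$ is a cell complex whose vertices are the points $\alpha(y)$. It is a graph, because $s$ embeds it in $\R$. The function $\bar s$ is affine on its edges and orders its vertices as $s$ does. So $\bar s$ embeds it too.
\end{proof}

Let $N$ and $N'$ be obtained from $\Sigma$ and $\Sigma'$ by removing the interior of the cone $E$ and attaching $A$ along $\partial E$. Then $N$ is a disc containing $\bar\Omega\setminus L$, and it arises from $N'$ by identifying the two copies of $\sigma$. On $A$ we use the functions $f,g$ of Lemma \ref{lem_ext}, and we now write $\Lambda$ for $\Lambda\cap A$.

\begin{proof}[Proof of Theorem \ref{thm2} (iii)]
{\em Step 1.} Extend $\phi$ from $\partial E$ to a piecewise affine function on $A$ with
$$\phi=\phi(z^+)\ \mbox{ on }\Lambda,\qquad\phi(z^-)<\phi<\phi(z^+)\ \mbox{ on }A\setminus(\Lambda\cup\{z^-\}).$$
To do so, take a triangulation in which $\partial E\cup\Lambda$ is a full subcomplex, and give all vertices outside it the mean of $\phi(z^\pm)$. Fix $\epsilon>0$ and put $F=f+\epsilon\phi$ and $t^\pm=F(z^\pm)$. By Lemma \ref{lem_ext}, in $A$ we have:
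\begin{equation}\label{range}
F=t^+\mbox{ on }\Lambda,\qquad F<t^+\mbox{ off }\Lambda,\qquad F>t^-\mbox{ on }\{g\leq\ell\}\setminus\{z^-\}.
\end{equation}

Take $s$ from Lemma \ref{lem_chart}. The map $(F,s)$ takes the two arcs of $\partial E$ onto the graphs of continuous functions $s_0,s_1$ on $[t^-,t^+]$. They agree at the ends, and we number them so that $s_0<s_1$ in between. The cone $E$ is mapped onto the closed region $W$ between the graphs, and the rest of $\Sigma'$ is mapped outside $W$. Extend $s_0,s_1$ to $t<t^-$ by their common value at $t^-$.

\smallskip

{\em Step 2.} We extend $s$ to $A$ so that the part of $A$ with $g\leq\ell$ is mapped into $W$. Let $\theta:A\setminus\Lambda\to(-1,1)$ be the normalized arclength along the level curves of $g$, cut at $\Lambda$. The two arcs of $\partial E$ have equal length, so $\theta(z^-)=0$. Choose the direction so that $\theta<0$ on the arc corresponding to $s_0$. On $A\setminus(\Lambda\cup\{z^-\})$ put:
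$$\tau=\frac12+\frac{\theta}{2(|\theta|+g)},\qquad B=s_1(F)-s_0(F)+(t^+-F)\max\{g-\ell,0\},\qquad s=s_0(F)+B\tau.$$
We have $0\leq\tau\leq1$. By (\ref{range}), $B$ is positive on this set and tends to zero at $\Lambda\cup\{z^-\}$. Thus $s$ extends continuously to $A$. It agrees with the previous $s$ on $\partial E$, because $\tau$ equals $0$ on one arc and $1$ on the other.

We claim that $(F,g,s)$ is injective on $N'$. Consider a point of $A$ with $g>0$. If $F=t^+$, it lies on $\Lambda$ and is determined by $g$. Otherwise $(F,g,s)$ determines $\tau$, hence $\theta$, hence the point. So the map is injective on $A\setminus\partial E$. It is injective on the rest of $N'$ by Lemma \ref{lem_chart}.

The images of these two parts are disjoint. A point of $A$ with $0<g\leq\ell$ has $(F,s)\in W$, whereas the only points of the second part with $(F,s)\in W$ are those of $\partial E$, where $g=0$. Also, the second part has no points with $g>\ell$. This proves the claim. By Lemma \ref{lem_PL}, we may replace $s$ by a piecewise affine function on $N'$, keeping $(F,g,s)$ injective.

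\smallskip

{\em Step 3.} Let $\Theta\subset\R^2$ be the image of the two copies of $\sigma$ under $(F,s)$. Let $\psi$ be the distance to $\Theta$ in the maximum norm, which is a piecewise affine function. For $\eta>0$ put
$$G=g+\eta\,\psi(F,s).$$
Then $(F,G,s)$ is injective on $N'$, and $G\geq0$. If $G(x)=0$, then $g(x)=0$ and $(F,s)(x)\in\Theta$, so $x$ has the same image under $(F,g,s)$ as a point on a copy of $\sigma$. Hence $G$ vanishes exactly on the two copies of $\sigma$.

It follows that $F$, $G$ and the product $Gs$ define continuous functions on $N$. The map $(F,G,Gs)$ is injective on $N$: where $G>0$ it determines $s$, and on $\sigma$ the function $F$ is strictly increasing. By Lemma \ref{lem_PL}, there is a piecewise affine $h$ such that $(F,G,\delta h)$ is an embedding of $N$ for every $\delta>0$. On $\bar\Omega\setminus L$ we have
$$(F,G,\delta h)-(u,0)=\big(\epsilon\phi,~\eta\,\psi(F,s),~\delta h\big),$$
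and $\phi$ does not depend on $\epsilon$. Choosing first $\epsilon$, then $\eta$ and then $\delta$ small makes this difference as small as we wish in $W^{1,\infty}$.
\end{proof}

\section{Sharpness of Theorem \ref{thm2}. The earlier example with interior points}\label{sec_sharp}

{\em The linear bound is optimal.} Let $a_i=(i,(-1)^ii)$ for $i=0\ldots n+1$, and put $p=a_0$, $q=a_{n+1}$. In a large disc $\Omega$, take the cuts
$$l_i=\big\{(i,y);~-R\leq(-1)^iy\leq i\big\},\qquad i=1\ldots n,$$
where $R$ exceeds the length of the polygonal $\sigma=\overline{a_0a_1\ldots a_{n+1}}$. A path from $p$ to $q$ that avoids the cuts and is shorter than $R$ meets the lines $x_1=i$ successively at points with $(-1)^ix_2>i$. It is therefore longer than $\sigma$, and so $\sigma$ is a geodesic. Its $n+1$ edges have distinct directions, which a rectifying isometry must all send to the same vector. Such an isometry has at least $n+1$ affine pieces, even if it takes values in $\R^3$ and is allowed to cross itself.

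\smallskip

{\em Contact between layers cannot be avoided.} For $p=(-1,0)$, $q=(1,0)$ and the single cut $\{0\}\times[-1,1]$ there are two geodesics, and a rectifying isometry gives them the same image. Thus in general (iii) cannot be strengthened to the existence of an injective isometry into $\R^3$ satisfying (ii).

\begin{remark}
The example in \cite[section 8]{HLM} concerns two interior points joined by a polygonal $\sigma_1=\overline{pa_1a_2q}$, which is taken to be a geodesic. A rectifying isometry is excluded there by arranging the cuts so that $a_1$ is joined to $q$, within the sheet, by a path shorter than $\overline{a_1a_2q}$. But then $\overline{pa_1}$ followed by that path is shorter than $\sigma_1$. So whenever the obstruction applies, $\sigma_1$ is not a geodesic. The example shows only that this longer polygonal cannot be straightened, and it does not conflict with Theorem \ref{thm2}.
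\end{remark}

\section{Discussion}

The geodesic distance is the exact limit to which two points of a kirigami sheet can be separated. Neither the position of the points nor the impenetrability of paper lowers it, provided that layers may touch. The approximating embeddings are restrictions of embeddings of the disc $N$, in which the openings have been filled, so they introduce no knotting or linking.

Theorem \ref{thm2} describes a final state. We do not construct a continuous isometric motion leading to it from the flat sheet. Nor do we decide whether a piecewise affine rectifying isometry into $\R^3$ can be exactly injective when the geodesic is unique. Finally, the ordering of the layers uses the planarity of the sheet, through Lemma \ref{lem_seal} and inequality (\ref{key}). We make no claim that the foldings of general surfaces in Theorem \ref{thm1} are non-crossing.

\begin{thebibliography}{99}

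\bibitem{BH} M. Bern and B. Hayes, {\em Origami embedding of piecewise-linear two-manifolds}, Algorithmica {\bf 59} (2011), 3--15.

\bibitem{BS} J. C. Bowers and I. Streinu, {\em Geodesic universal molecules}, Math. Comput. Sci. {\bf 10} (2016), 115--141.

\bibitem{Br} U. Brehm, {\em Extensions of distance reducing mappings to piecewise congruent mappings on $\R^m$}, J. Geom. {\bf 16} (1981), 187--193.

\bibitem{BrH} M. Bridson and A. Haefliger, {\em Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CN} G. Chaudhary, L. Niu, M. Lewicka, Q. Han and L. Mahadevan, {\em Geometric mechanics of random kirigami}, arXiv:2112.13699.

\bibitem{DK} E. D. Demaine and J. S. Ku, {\em Filling a hole in a crease pattern: isometric mapping from prescribed boundary folding}, arXiv:1410.6520.

\bibitem{Go} A. Gorelov, {\em Lifting maps between graphs to embeddings}, arXiv:2404.12287.

\bibitem{HLM} Q. Han, M. Lewicka and L. Mahadevan, {\em Geodesics and isometric immersions in kirigami}, arXiv:2104.03486. Published as {\em Isometric immersions with rectifiable geodesics}, Rocky Mountain J. Math. {\bf 54} (2024), 1023--1055. Our references are to the arXiv version.

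\bibitem{La} R. J. Lang, {\em A computational algorithm for origami design}, Proc. 12th ACM Symposium on Computational Geometry (1996), 98--105.

\bibitem{LEC} A. Lempel, S. Even and I. Cederbaum, {\em An algorithm for planarity testing of graphs}, Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 215--232.

\bibitem{Me} S. A. Melikhov, {\em Lifting generic maps to embeddings. Triangulation and smoothing}, arXiv:2011.01402.

\bibitem{MMP} J. S. B. Mitchell, D. M. Mount and C. H. Papadimitriou, {\em The discrete geodesic problem}, SIAM J. Comput. {\bf 16} (1987), 647--668.

\bibitem{PY} A. Petrunin and A. Yashinski, {\em Lectures on piecewise distance-preserving maps}, arXiv:1405.6606.

\bibitem{TT} R. Tamassia and I. G. Tollis, {\em A unified approach to visibility representations of planar graphs}, Discrete Comput. Geom. {\bf 1} (1986), 321--341.

\end{thebibliography}

\end{document}
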